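# Unitary Disentangling, Renormalization and Effective Hamiltonians to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Akhoury proposed to construct effective field theories by unitarily disentangling high and low energy modes. They tested the idea on a light and a heavy scalar in 3+1 dimensions, at one loop and to order $1/M^2$. We carry out this program for the same model to all orders in the couplings and in $1/M$. We give a unitary flow that has no small denominators and prove that local counterterms make it finite. For every $N$ we then construct a local Hamiltonian for the light field that reproduces the full theory up to $O(M^{-2N-2})$ times logarithms. Its coefficients are independent of the light mass and the volume. We also restore the boost commutator to all orders, obtain a closed renormalization group equation, and correct a sign in the one-loop result.

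## 1 Introduction

The low energy states of an interacting field theory contain virtual quanta of arbitrarily high energy. A unitary transformation that removes these quanta leaves states built from low energy modes alone, and moves the effect of the other modes into the Hamiltonian. Han and Akhoury [1] used this picture to derive an effective Hamiltonian for a light scalar of mass $m$ coupled to a heavy scalar of mass $M$. They computed two and four point terms at one loop and order $1/M^2$, and found that the infrared logarithms cancel in the matching.

Their transformation does not iterate in a controlled way. Light modes on the two sides of a sharp cutoff have nearly equal energies, and two light quanta can be resonant with a heavy one. It is also unclear whether the counterterms and matching corrections remain local at higher orders.

In this paper we remove only those interactions that transfer an energy larger than a running scale $\Lambda$, and we normal order only the modes above that scale. With these two choices every loop integral has a smooth integrand of compact support. We use this to prove the following at every order of perturbation theory and for any number of external legs.

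1. Local counterterms of dimension at most four make the transformed Hamiltonian and the generator of the transformation finite.
2. The transformed low energy states are products of a low energy state and the vacuum of the high energy modes.
3. Two finite adjustments restore the commutator of the Hamiltonian with boosts.
4. Once the light field is tuned to stay light, a local Hamiltonian with operators of dimension at most $4+2N$ reproduces the light vertices and the finite volume energy levels up to $O(M^{-2N-2})$ times logarithms.

Unitary renormalization goes back to Głazek and Wilson [2] and Wegner [3], and our generator is of the type introduced in [2]. That work gives an order by order prescription for counterterms but does not show that they are local. Changing the ordering along such a flow was considered in [4]. Alexanian and Moreno [5], whose method is the one used in [1], renormalized a single quartic scalar at two loops. A disentangling circuit for that theory is known at one loop [6]. The all-order constructions of [7] and [8] rest on Euclidean renormalization and on an already renormalized S-matrix, respectively.

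More recently, effective Hamiltonians for a cutoff on the total energy have been developed in [9], but that cutoff can require nonlocal counterterms [10]. Li and Vicedo [11] derived a Hamiltonian Polchinski equation in two dimensions and evaluated it to second order.

For Euclidean Green functions, renormalizability and decoupling [12] have all-order proofs by flow equations [13–16]. We borrow the inductive scheme of [13,14] and the use of rescaled, Wick ordered vertices from [15]. Our treatment of the heavy mass is modelled on Kim's [16]. To our knowledge, the corresponding statements for unitary transformations of the Hamiltonian have not been proved before.

Section 2 sets up the flow and its power counting. Section 3 treats renormalization, the disentangling of states and boosts. Section 4 constructs the effective theory and compares it with [1]. Section 5 derives the renormalization group equation, and section 6 discusses the scope of the results. Technical steps are in the appendices.

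## 2 Decoupling as a Flow of Hamiltonian Operators

### 2.1 Operators and Their Symbols

Consider fields $\Phi_L,\Phi_H$ with conjugate momenta $\Pi_L,\Pi_H$ and masses $m,M$, in a periodic box of side $1/\ell$. We write $\int_k=\ell^3\sum_{k\in2\pi\ell\mathbb Z^3}$, which becomes $\int d^3k/(2\pi)^3$ at $\ell=0$. The frequency of a mode of either field is $\omega$, and $H_0$ is the normal ordered free Hamiltonian.

Let $Z_z$ stand for any of the four canonical variables. A *symbol* is a polynomial
$$
F=\sum_{n\ge1}\sum_{z_1\dots z_n}\int_{p_1\dots p_{n-1}}F_{z}(p;m^2,M^2,\ell)\,Z_{z_1}(p_1)\cdots Z_{z_n}(p_n),\qquad \sum_i p_i=0 .\tag{2.1}
$$
Its kernels $F_z$ are symmetric and are $C^\infty$ for all real momenta and all $m^2,M^2,\ell\ge0$. All their $\ell$-derivatives vanish at $\ell=0$. We drop field independent terms, which shift all energies equally. Statements about operators assume $m,M,\ell>0$. Statements about kernels include the zero values.

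A *seminorm* is the supremum of finitely many derivatives of the kernels over a compact set. We write $F=O(x)$ if every seminorm is bounded by a constant times $x$. The notation $\mathrm{poly}$ denotes a polynomial that may depend on the seminorm and on the order of perturbation theory. A multilinear map is *continuous* if every seminorm of its value is bounded by a constant times a product of seminorms of its arguments.

Fix a smooth, even, real function $K$ with $K(x)=1$ for $|x|\le\frac12$ and $K(x)=0$ for $|x|\ge1$, and put $\theta=1-K$. For each field define, in the basis $(\Phi,\Pi)$,
$$
C_\Lambda(k)=\theta(\omega/\Lambda)\begin{pmatrix}1/2\omega&0\\0&\omega/2\end{pmatrix},\qquad
\Gamma_\Lambda(k)=C_\Lambda(k)+\frac i2\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{2.2}
$$
Both are smooth in $k$ and the squared mass, including at $\omega=0$.

Let $\Delta_\Lambda=\frac12\int_k C_\Lambda\,\delta^2/\delta Z\,\delta Z$, and let ${:}F{:}$ be the symmetrically (Weyl) ordered operator of $e^{-\Delta_\Lambda}F$, understood mode by mode. This is normal ordering for $\omega\ge\Lambda$ and Weyl ordering for $\omega\le\Lambda/2$. Wick's theorem gives
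$$
{:}F{:}\;{:}F'{:}={:}F\star F'{:}\,,\qquad \Lambda\partial_\Lambda{:}F{:}={:}(\Lambda\partial_\Lambda F-AF){:}\,,\qquad A=\Lambda\partial_\Lambda\Delta_\Lambda .\tag{2.3}
$$
Here $F\star F'$ is the sum over all ways of joining legs of $F$ to legs of $F'$ by lines $\Gamma_\Lambda$.

Since $C_\Lambda$ is invariant under the free evolution,
$$
[H_0,{:}F{:}]={:}DF{:}\,,\qquad D\Phi=-i\Pi,\qquad D\Pi=i\omega^2\Phi .\tag{2.4}
$$
The operator $D$ is a derivation of $\star$ and commutes with $A$. It multiplies a monomial in the creation and annihilation variables $\bar a,a$ by its *energy transfer*, the energy created minus the energy annihilated.

### 2.2 The Unitary Transformation

All quantities below are formal power series in a parameter $\varepsilon$ that counts couplings, $F=\sum_{r\ge1}\varepsilon^rF^{(r)}$. With $q(x)=\theta(x)/x$, define
$$
\begin{gathered}
V=K(D/\Lambda)U,\qquad R=[G,V]_\star,\qquad G=\frac1\Lambda\Big(K'(D/\Lambda)U+q(D/\Lambda)R\Big),\\
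\Lambda\partial_\Lambda U=AU+R .
\end{gathered}\tag{2.5}
$$
These equations are recursive, because $R^{(r)}$ involves only lower orders. No small denominator occurs, because $q$ vanishes near zero. They imply
$$
\Lambda\partial_\Lambda V-AV=-\frac D\Lambda K'U+KR=-DG+[G,V]_\star .\tag{2.6}
$$
By (2.3) and (2.4), the Hamiltonian $H_\Lambda=H_0+{:}V{:}$ therefore obeys $\Lambda\partial_\Lambda H_\Lambda=[{:}G{:},H_\Lambda]$ up to a constant.

We take $U$ to be real, even in the $\Pi$'s, even in the light variables, parity invariant, and rotation invariant at $\ell=0$. The flow preserves these properties. For the first two, note that complex conjugation and $\Pi\to-\Pi$ each reverse the order in $\star$ and the sign of $D$, while $K$ is even and $K',q$ are odd. The same observation shows that $G$ is imaginary, so ${:}G{:}$ is anti-Hermitian.

A *local Hamiltonian with cutoff* $\Lambda_0$ is
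$$
H=H_0+\int d^3x\,B(\tilde\Phi,\tilde\Pi),\qquad \tilde Z=K(\omega/\Lambda_0)Z ,\tag{2.7}
$$
where $B$ is a Weyl ordered polynomial in the fields and their gradients, with at most $d$ legs. At $\Lambda=2d\Lambda_0$ all its energy transfers and interacting frequencies are below $\Lambda/2$. We start the flow there, with $U=V=\int B$.

The modes with $\omega\ge\Lambda_0$ stay free. Each order of ${:}G{:}$ is thus a polynomial in finitely many oscillators. The equation $\Lambda\partial_\Lambda\Omega^\dagger={:}G{:}\,\Omega^\dagger$, with $\Omega=1$ at the starting scale, defines a unitary power series, and $H_\Lambda=\Omega^\dagger H\Omega$ up to a constant.

### 2.3 Power Counting

Let $t=\ln(\Lambda/\mu)$, and let $d_z$ count one for each $\Phi$ leg and two for each $\Pi$ leg. The dimensionless kernels
$$
u_z(t;p,m^2,M^2,\ell)=\Lambda^{d_z-4}U_z(\Lambda p;\Lambda^2m^2,\Lambda^2M^2,\Lambda\ell)
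$$
satisfy the autonomous equation
$$
\partial_tu=(\mathcal N-4)u+\mathcal S(u),\qquad
\mathcal N=d_z+p\cdot\partial_p+2m^2\partial_{m^2}+2M^2\partial_{M^2}+\ell\partial_\ell ,\tag{2.8}
$$
where $\mathcal S(u)=Au+R$ is evaluated at $\Lambda=1$.

The loop momenta in $\mathcal S$ are bounded. For $A$ this is clear, since its line has $\frac12\le\omega\le1$. In a commutator the uncontracted terms cancel, so consider a term with $j\ge1$ lines. Suppose that one of the two factors has energy transfer at most $\nu_0$ in absolute value. For $V$ we have $\nu_0=1$.

On a line with $\omega\ge1$, $\Gamma$ is the vacuum two point function, which joins an $a$ on the left to an $\bar a$ on the right. All such lines therefore contribute to the energy transfer of the chosen factor *with the same sign*. Each remaining line contributes less than one in absolute value. The integrand thus vanishes unless every line satisfies
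$$
\omega_{\rm line}\le\nu_0+j+\sum_{\text{external legs}}\omega .\tag{2.9}
$$
This argument applies for positive masses, and the conclusion extends to zero masses by continuity.

Appendices A.1 and A.2 show that smooth functions of $D$, and loop sums of smooth integrands with bounded support, are continuous operations. Hence the $n$-leg part of $\mathcal S^{(r)}$ is $Au^{(r)}_{n+2}$ plus a finite sum of continuous multilinear maps of $u^{(1)},\dots,u^{(r-1)}$.

At order $r$ there are at most $(d-2)r+2$ legs. *All our inductions run upward in $r$ and, at fixed $r$, downward in $n$.* At each step $\mathcal S$ is then a known source.

Let $T_d$ be the Taylor expansion about $p=m^2=M^2=\ell=0$, truncated at dimension $\mathcal N\le d$. Its range consists of local operators multiplied by powers of the squared masses, with no dependence on $\ell$.

Call a symbol *light* if it has no heavy legs, does not depend on $M$, and has the symmetries of section 2.2. Every term in its Taylor expansion has even dimension.

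Appendix A.3 proves three facts about the linear equation $\partial_tf=(\mathcal N-d)f+s$. In the first two, $0\le t\le\tau$ and the constants are independent of $\tau$.

- **(L1)** If $T_df(0)=O(1)$ and $s=O(\mathrm{poly}(t))$, then $T_df=O(\mathrm{poly}(t))$. If also $f(\tau)=O(\mathrm{poly}(\tau))$, then $f=O(\mathrm{poly}(t))$.
- **(L2)** If $T_df(0)=0$, $f(\tau)=O(\mathrm{poly}(\tau))$ and $s=O(e^{t-\tau}\mathrm{poly}(\tau))$, then $f=O(e^{t-\tau}\mathrm{poly}(\tau))$.
- **(L3)** Let $f,s$ be light, let $d$ be even, and let $s=O(e^{2t}\mathrm{poly}|t|)$ for $t\le0$. Then $f=O(e^{2t}\mathrm{poly}|t|)$ if and only if $T_df(0)=\int_{-\infty}^0e^{-t(\mathcal N-d)}T_ds\,dt$.

## 3 Renormalization and Disentangling in the Scalar Field Theory

### 3.1 Preliminaries

The model of [1] is specified by the condition $T_4u(0)=g$, where $g$ is the integral of
$$
g(x)=\varepsilon\Big(\frac{\lambda_0}{4!}\Phi_L^4+\frac{\lambda_1}{2\mu}\Phi_H\Phi_L^2+\frac{\lambda_2}4\Phi_L^2\Phi_H^2+\frac{\lambda_3}{4!}\Phi_H^4\Big)+\frac\rho2\Phi_L^2+\sum_{a=L,H}\frac{\gamma_a}2(\nabla\Phi_a)^2 .\tag{3.1}
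$$
The power series $\gamma_a$ and $\rho$ will be fixed in sections 3.4 and 4.2.

The symmetries allow the following operators in the range of $T_4$:
$$
\Phi_H,\quad\Phi_a^2,\quad\Phi_H^3,\quad\Phi_H\Phi_L^2,\quad\Pi_a^2,\quad(\nabla\Phi_a)^2,\quad\Phi_L^4,\quad\Phi_L^2\Phi_H^2,\quad\Phi_H^4 .\tag{3.2}
$$
The first two may also be multiplied by $m^2$ or $M^2$. Sections 3.2 and 3.3 hold for any $g$ in this range.

We take the bare interaction from the same list. In dimensionless form the initial condition is $u(\tau)=\iota b$, where $b=T_4b$, $\tau=\ln(2d\Lambda_0/\mu)$ with $d=4$, and $\iota$ multiplies each leg by $K(2d\omega)$. Since $K=1$ near zero, $T_4\iota b=b$.

### 3.2 Renormalization

We first construct $b$ and show that
$$
u(t)=O(\mathrm{poly}(t)),\qquad0\le t\le\tau,\tag{3.3}
$$
uniformly in $\tau$. Suppose this holds at all earlier steps of the induction. By continuity the source is $O(\mathrm{poly}(t))$.

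The condition $T_4u(0)=g$ determines $T_4u(t)$, and with it the current component of $b=T_4u(\tau)$. The first part of (L1) gives $b=O(\mathrm{poly}(\tau))$. Then $u(\tau)=\iota b$ determines the rest of the kernel, and the second part of (L1) gives (3.3).

Next let $u'$ be the solution with the same $g$ and with $\tau'\ge\tau$. The difference $\delta=u-u'$ has $T_4\delta(0)=0$, and $\delta(\tau)=O(\mathrm{poly}(\tau))$ by (3.3). Its source $\mathcal S(u)-\mathcal S(u')$ is a sum of continuous multilinear terms. Each has one factor $\delta$ from an earlier step, and its other factors obey (3.3). Induction and (L2) give
$$
u(t)-u'(t)=O\big(e^{t-\tau}\mathrm{poly}(\tau)\big).\tag{3.4}
$$
So $u(t)$ converges as $\tau\to\infty$ for each $t\ge0$. For $t<0$, integration of (2.8) expresses $u(t)$ as a continuous polynomial in $u(0)$, so it converges as well. We have proved:

**Theorem 1.** *For each $g$ and $\Lambda_0\ge\mu$ there is a unique bare interaction of the form (3.2) with $T_4u(0)=g$. It is polynomial in the squared masses and independent of the volume. At every order and every fixed $\Lambda>0$, the kernels of $V$ and $G$ converge in every seminorm as $\Lambda_0\to\infty$, with error $O(\Lambda_0^{-1}\mathrm{poly}(\ln\Lambda_0))$.*

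The limiting kernels are smooth in the momenta even at zero mass and infinite volume. Once their legs are smoothly restricted to momenta of order $\Lambda$, the vertices decay faster than any power beyond the distance $1/\Lambda$. From now on $u$ denotes the limit.

### 3.3 Disentangling of the Low Energy States

Let $\mathcal F_E$ be the finite dimensional space of states with $H_0\le E$. Between eigenstates of $H_0$,
$$
\langle\alpha|{:}V{:}|\beta\rangle=K\Big(\frac{E_\alpha-E_\beta}\Lambda\Big)\langle\alpha|{:}U{:}|\beta\rangle .\tag{3.5}
$$
Each order of ${:}V{:}$ therefore maps $\mathcal F_E$ into $\mathcal F_{E+\Lambda}$. Its matrix elements are finite linear combinations of values of its kernels.

For an eigenvalue $E$ of $H_0$, define the power series
$$
\mathcal P_E=\oint\frac{d\zeta}{2\pi i}(\zeta-H_\Lambda)^{-1},\qquad\mathcal E_k(E)=\operatorname{tr}\big[(H_\Lambda-E_{\rm vac})^k\mathcal P_E\big].\tag{3.6}
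$$
The contour encloses only $E$, and $E_{\rm vac}$ is the perturbed vacuum energy. The $\mathcal E_k$ are the power sums of the excitation energies into which $E$ splits. For a nondegenerate level, $\mathcal E_1$ is the excitation energy itself.

Every term of $\mathcal P_E^{(r)}$ contains the unperturbed projector on $E$ and at most $r$ interactions. It is therefore supported in $\mathcal F_{E+r\Lambda}$. At finite cutoff, unitarity shows that the $\mathcal E_k$ are those of the bare Hamiltonian. Combining these facts with Theorem 1 gives:

**Theorem 2.** *Every order of $\mathcal E_k(E)$ has a finite limit as $\Lambda_0\to\infty$, independent of $\Lambda$. Through order $r$, every state in the range of $\mathcal P_E$ is the product of a state of the modes with $\omega\le E+r\Lambda$ and the Fock vacuum of all other modes. In particular, the heavy field is unentangled through that order if $E+r\Lambda<M$.*

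### 3.4 Boosts

The cutoff breaks Lorentz invariance. Counterterms are commonly adjusted to repair such breaking [17], and appendix B shows that here the two gradient terms in (3.1) suffice for the boost commutator.

**Theorem 3.** *At $\ell=0$, the energy density has a renormalized transform $h_\Lambda(x)$ with smooth kernels, whose integral is $H_\Lambda$. There is a unique choice of $\gamma_L,\gamma_H$ such that, at every order and every $\Lambda$,*
$$
i\Big[H_\Lambda,\int d^3x\;\mathbf x\,h_\Lambda(x)\Big]=\mathbf P\tag{3.7}
$$
*as an identity of kernels, where $\mathbf P$ is the total momentum. The coefficient $\gamma_a^{(r)}$ does not depend on $\rho^{(r)}$.*

Relation (3.7) is the one from which Lorentz invariance of scattering is usually derived [18].

## 4 The Effective Field Theory to All Orders

We now set $\mu=M$, so that $t=\ln(\Lambda/M)$, and we keep $\lambda_1/M$ fixed as $M$ grows. Every order is a polynomial in the couplings, so the bounds below also hold for fixed $\lambda_1$.

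### 4.1 Decoupling of the Heavy Lines

Let $w(t)$ be the part of $u(t)$ with only light legs, evaluated at the dimensionless heavy mass $e^{-t}$. This substitution absorbs the term $2M^2\partial_{M^2}$ of $\mathcal N$, and
$$
\partial_tw=(\mathcal N-4)w+\mathcal S_L(w)+\mathcal S_H(t).\tag{4.1}
$$
Here $\mathcal S_L$ is the map $\mathcal S$ of a theory with only the light field, and $\mathcal S_H$ collects the terms with at least one heavy line.

Fix the order and a compact set of dimensionless light variables. Applying (2.9) to each of the finitely many nested commutators bounds the frequencies of all lines, independently of $t$. A heavy line has frequency at least $e^{-t}$. Hence *$\mathcal S_H(t)$ vanishes identically on that set once $-t$ is large enough*.

### 4.2 The Large Mass Expansion

We show that exactly one choice of $\rho$ gives, for every $N$,
$$
w(t)=\sum_{j=0}^Ne^{2jt}w_j(t)+O\big(e^{(2N+2)t}\mathrm{poly}|t|\big),\qquad t\le0,\tag{4.2}
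$$
where each order of $w_j$ is a polynomial in $t$. This is the usual tuning that keeps the light field light.

Assume (4.2) at the earlier steps. By section 4.1, the source in (4.1) has an expansion of the same form, with polynomial coefficients $s_j(t)$. The equation
$$
\partial_tw_j=(\mathcal N-4-2j)w_j+s_j\tag{4.3}
$$
has a polynomial solution. On the range of $T_{4+2j}$ this is elementary, since $\mathcal N$ is diagonal there. On the complement we take
$$
-\int_0^\infty d\sigma\,e^{-\sigma(\mathcal N-4-2j)}(1-T_{4+2j})\,s_j(t+\sigma),
$$
which converges by (A.1). For the remainder of the source, apply (L3) with $d=4+2N$ to $e^{-2Nt}w$. This gives a particular solution of the size of the error in (4.2).

The true solution differs from the sum of these pieces by a homogeneous solution. By (A.1), that solution has the form
$$
e^{t(\mathcal N-4)}f=\sum_{j=-1}^Ne^{2jt}f_j+O(e^{(2N+2)t}),
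$$
where $f_j$ is the Taylor component of dimension $4+2j$. For $j\ge0$ we add $f_j$ to $w_j$, which preserves (4.3).

The remaining term $f_{-1}$ is a multiple of $\int\Phi_L^2$. A shift of $\rho^{(r)}$ adds the corresponding multiple of $e^{-2t}\int\Phi_L^2$ to $u^{(r)}$ and does not change $\mathcal S^{(r)}$. Exactly one value of $\rho^{(r)}$ therefore removes $f_{-1}$, and this completes the induction. The tuning is compatible with Theorem 3, since at each order we can fix $\gamma_a^{(r)}$ first and $\rho^{(r)}$ afterwards.

### 4.3 Matching

Put $d=4+2N$ and consider the local Hamiltonian with cutoff $M$,
$$
H_{\rm eff}=H_{0,L}+\sum_{d_i\le d}c_i\,M^{4-d_i}\int d^3x\;\mathcal O_i(m^2,\tilde\Phi_L,\tilde\Pi_L).\tag{4.4}
$$
The $\int\mathcal O_i$ form a basis of the light local symbols, and the dimension $d_i$ includes powers of $m^2$. Let $w'(t)$ be the flow of (4.4). It starts at $\tau=\ln2d$ and solves (4.1) without $\mathcal S_H$. We require
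$$
w(t)-w'(t)=O\big(e^{(2N+2)t}\mathrm{poly}|t|\big),\qquad t\le0 .\tag{4.5}
$$

Assume (4.5) at the earlier steps. At those steps $w$ and $w'$ are both $O(\mathrm{poly}|t|)$, by (4.2). Multilinearity and section 4.1 then show that the source of $w-w'$ obeys the bound in (4.5). By (L3), applied to $e^{-2Nt}(w-w')$, the bound holds at the current step if and only if
$$
T_dw'(0)=T_dw(0)-\int_{-\infty}^0dt\;e^{-t(\mathcal N-4)}\,T_d\big[\mathcal S_L(w)-\mathcal S_L(w')+\mathcal S_H\big].\tag{4.6}
$$

The integral converges absolutely, and it involves $w'$ only at earlier steps. The component of the left side along $\mathcal O_i$ is $c_i^{(r)}$ plus known terms. So (4.6) determines the $c_i^{(r)}$ uniquely. It contains only Taylor coefficients at $p=m=\ell=0$, so no low energy scale can enter them.

To pass to energy levels, fix $m,\ell,\Lambda,E$ and the order $r$. For $M>E+r\Lambda$ the space $\mathcal F_{E+r\Lambda}$ contains no heavy quantum. By section 3.3, $\mathcal E_k^{(r)}(E)$ is then the same $M$-independent polynomial in finitely many values of the light kernels in both theories. Equations (4.2) and (4.5) give our main result.

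**Theorem 4.** *Choose $\rho$ as in section 4.2. For every $N\ge0$ there is a unique Hamiltonian (4.4) whose transformed kernels agree with the light kernels of the renormalized full theory up to*
$$
O\Big((\Lambda/M)^{2N+2}\,\mathrm{poly}\big(\ln(M/\Lambda)\big)\Big),\qquad\Lambda\le M,
$$
*in units of $\Lambda$, at every order and for any number of legs. Moreover:*

- *The bound holds with all derivatives and is uniform for bounded $p/\Lambda$, $m/\Lambda$ and $\ell/\Lambda$. It includes $m=0$ and infinite volume.*
- *Each $c_i^{(r)}$ is a polynomial in $\lambda_0,\lambda_1/M,\lambda_2,\lambda_3$ whose numerical coefficients depend only on $K$ and $N$.*
- *For fixed $m,\ell>0$ and any level $E$ of $H_{0,L}$, every order of $\mathcal E_k(E)$ agrees in the two theories up to $O(M^{-2N-2}\mathrm{poly}(\ln M))$.*

The second statement extends to all orders the cancellation of infrared terms observed in [1].

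The cutoff of the effective theory can also be removed, provided that one keeps only terms of total order at most $N$ in $1/M^2$. Give the bare interaction at order $M^{-2j}$ operators of dimension at most $4+2j$, and write its flow as $\sum_je^{2jt}w_j'$. The $w'_j$ obey the same system (4.3) as the $w_j$, because $s_j$ is the coefficient of $\eta^j$ in $\mathcal S_L(\sum_i\eta^iw_i)$.

Now impose $T_{4+2j}w'_j(0)=T_{4+2j}w_j(0)$. The polynomials $w_j$ solve (4.3) for all $t$ and satisfy (3.3). The two inductions of section 3.2, with $4$ replaced by $4+2j$, then give $w'_j-w_j=O(e^{t-\tau}\mathrm{poly}(\tau))$ for $0\le t\le\tau$. Convergence for $t<0$ follows as before. The renormalized effective theory thus reproduces each term of (4.2) exactly.

### 4.4 Comparison at Low Orders

At order $\lambda_1^2$, the light four point vertex comes from a single heavy line of frequency $\omega$. Split $Y=\lambda_1\Phi_L^2/2$ into parts $Y_\nu$ of energy transfer $\nu$, and put $K_1=K((\nu-\omega)/\Lambda)$ and $K_2=K((\nu'+\omega)/\Lambda)$. For small $\nu,\nu'$, integrating (2.5) down to $\Lambda\ll M$ gives
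$$
-\frac{Y_\nu Y_{\nu'}}{2\omega}\Big(\frac I{\omega-\nu}+\frac{1-I}{\omega+\nu'}\Big),\qquad I=\int_0^\infty d\Lambda\,K_2\,\partial_\Lambda K_1 .\tag{4.7}
$$
On shell $\nu'=-\nu$, and $I$ drops out. Symmetrizing in $\nu$ gives $-\frac12Y_\nu Y_{-\nu}/(\omega^2-\nu^2)$, which is covariant heavy particle exchange. Its leading term is $-(3\lambda_1^2/M^2)\Phi_L^4/4!$, as in [1].

One term of the one-loop Hamiltonian in [1] needs correcting. There $\frac12\Pi_L^2$ and $\frac12(\nabla\Phi_L)^2$ both receive the correction $+\lambda_1^2/32\pi^2M^2$, which would change the limiting velocity. Lorentz invariance requires opposite signs, as was noted for the quartic theory in [5].

The integral for the coefficient of $\frac12\Pi_L^2$ in appendix A.2 of [1] is convergent and has a definite sign. At leading order in $m/M$, the substitution $k=M\sinh y$ gives
$$
-\frac{\lambda_1^2}2\int\frac{d^3k}{(2\pi)^3}\frac1{k\,\omega\,(\omega+k)^3}
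=-\frac{\lambda_1^2}{4\pi^2M^2}\int_0^\infty dy\,e^{-3y}\sinh y=-\frac{\lambda_1^2}{32\pi^2M^2},\tag{4.8}
$$
where $\omega^2=k^2+M^2$. This is the required value.

## 5 The Renormalization Group Equation to All Orders

Let $\mathcal U(g)$ be the limit of $u(0)$ in Theorem 1, and define the running couplings by $g(t)=T_4u(t)$. Since (2.8) is autonomous, a solution at finite cutoff is also the solution with data $T_4u(t)$ imposed at the scale $t$. Each order is a polynomial of fixed degree in these data, and its coefficients converge by Theorem 1. Hence $u(t)=\mathcal U(g(t))$ in the limit, and
$$
\frac{dg}{dt}=(\mathcal N-4)g+T_4\,\mathcal S(\mathcal U(g)).\tag{5.1}
$$
The operator equation $\Lambda\partial_\Lambda H_\Lambda=[{:}G{:},H_\Lambda]$ therefore closes on the finitely many couplings (3.2). Its coefficients are finite and mass independent at every order.

As a check we compute the flow of $\lambda_0$ at second order. Set the masses and $\ell$ to zero, and take a constant background $\Phi_L$ with $\Pi_L=0$. Terms whose vertices are joined by a single zero momentum line drop out, because $G$ vanishes near zero energy transfer.

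Each real mode then feels the perturbation $x(a+\bar a)^2/4\omega$, with $x=\lambda_0\Phi_L^2/2$ for a light mode and $x=\lambda_2\Phi_L^2/2$ for a heavy one. Write $\kappa=K(2\omega/\Lambda)$ and $\theta=\theta(\omega/\Lambda)$, and let a dot denote $\Lambda\partial_\Lambda$. Then
$$
V^{(1)}=\frac x{4\omega}\big[\kappa(a^2+\bar a^2)+2\bar aa\big],\qquad G^{(1)}=-\frac{x\dot\kappa}{8\omega^2}(\bar a^2-a^2).
$$

Since $[a^2,\bar a^2]_\star=4\bar aa+2\theta$, the part of $R^{(2)}$ with no energy transfer is $x^2\kappa\dot\kappa(2\bar aa+\theta)/8\omega^3$. So $U^{(2)}$ contains $x^2(\kappa^2-1)\bar aa/8\omega^3$. Using $A\,\bar aa=\dot\theta/2$, the background term of $AU^{(2)}+R^{(2)}$ per unit volume is
$$
-\int\frac{d^3k}{(2\pi)^3}\frac{x^2}{16k^3}\,\Lambda\partial_\Lambda\big[\theta(1-\kappa^2)\big]=\frac{x^2}{32\pi^2},
$$
because the bracket rises from $0$ to $1$ as $k/\Lambda$ increases. For every $K$ we obtain the standard coefficient,
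$$
\Lambda\frac{d\lambda_0}{d\Lambda}=\frac{3(\lambda_0^2+\lambda_2^2)}{16\pi^2}+\dots\tag{5.2}
$$

## 6 Discussion

We have shown that unitary disentangling gives a complete perturbative construction of the renormalized scalar theory and of its low energy effective Hamiltonian, with no input from Lagrangian renormalization. The argument rests on the bound (2.9). It makes each step of the flow finite, and it removes the heavy lines from the flow at low scales.

The results hold order by order, and we make no claim about convergence of the series. The bounds on vertices are uniform in the volume, but those on energy levels are for a fixed box. We have not estimated infinite volume scattering amplitudes or examined the commutator of two boosts. The coefficients $c_i$ depend on the scheme, so they should be compared with dimensionally regularized ones through observables. An extension to gauge theories would also require control of the Gauss law along the flow.

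## A Appendix for Section 2

### A.1 Functions of $D$

On each leg, $e^{isD}$ acts by a $2\times2$ matrix with entries $\cos\omega s$, $\omega^{-1}\sin\omega s$ and $-\omega\sin\omega s$. These are smooth in $\omega^2\ge0$. For bounded $\omega^2$, each of their derivatives grows at most polynomially in $s$.

On a compact set of variables the energy transfers are bounded. We may therefore replace a smooth function $f$ by one of compact support that agrees with it near the spectrum. Then $f(D)=\int ds\,\hat f(s)e^{isD}$, with $\hat f$ rapidly decreasing. So $f(D)$ multiplies the kernels by a smooth matrix, which is a continuous operation. Near $p=m=M=0$ we have $K(D)=1$ and $K'(D)=q(D)=0$.

### A.2 Loop Sums

For arbitrary real external momenta, a term with $j$ lines is defined by summing $j-1$ momenta over the lattice and fixing the last by momentum conservation. Let $f$ be the integrand. It is smooth, and its support in the loop momenta is bounded, uniformly on compact sets of the other variables.

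Poisson summation gives $\int_kf=\sum_n\check f(n/\ell)$, where $n$ runs over integer vectors and $\check f$ is the Fourier transform in the loop momenta. The term $n=0$ is the infinite volume integral. Integration by parts bounds every derivative of the other terms by any power of $\ell/|n|$ times a seminorm of $f$. The sum is therefore smooth for $\ell\ge0$, has vanishing $\ell$-derivatives at zero, and depends continuously on $f$.

### A.3 Derivation of (L1)–(L3)

Give $p,\ell$ weight one and the squared masses weight two. Let $[\alpha]$ be the weight of a derivative $\partial^\alpha$, and let $y_\sigma$ be the point $y$ with each variable scaled by $e^{-\sigma\cdot\text{weight}}$. Then
$$
\partial^\alpha(e^{-\sigma\mathcal N}f)(y)=e^{-\sigma(d_z+[\alpha])}(\partial^\alpha f)(y_\sigma).
$$
Suppose $T_df=0$. If $d_z+[\alpha]\le d$, Taylor's theorem bounds the last factor by $e^{-\sigma(d+1-d_z-[\alpha])}$ times a seminorm of $f$. Otherwise the prefactor is already at most $e^{-\sigma(d+1)}$. Thus for each seminorm there is another with
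$$
\|e^{-\sigma(\mathcal N-d)}(1-T_d)f\|\le Ce^{-\sigma}\|f\|',\qquad\sigma\ge0 .\tag{A.1}
$$
For light symbols and even $d$ we have $T_d=T_{d+1}$, and the factor improves to $e^{-2\sigma}$. On the range of $T_d$, the operator $e^{\sigma(\mathcal N-d)}$ is bounded for $\sigma\ge0$.

The linear equation has the solution
$$
T_df(t)=e^{t(\mathcal N-d)}T_df(0)+\int_0^td\sigma\,e^{(t-\sigma)(\mathcal N-d)}T_ds(\sigma),\tag{A.2}
$$
$$
(1-T_d)f(t)=e^{-(\tau-t)(\mathcal N-d)}(1-T_d)f(\tau)-\int_t^\tau d\sigma\,e^{-(\sigma-t)(\mathcal N-d)}(1-T_d)s(\sigma).\tag{A.3}
$$

For (L1), (A.2) is $O(\mathrm{poly}(t))$. So is (A.3), since $e^{t-\tau}\mathrm{poly}(\tau)$ and $\int_t^\tau e^{t-\sigma}\mathrm{poly}(\sigma)\,d\sigma$ are bounded by polynomials in $t$.

For (L2), (A.2) is bounded by $\int_0^te^{\sigma-\tau}\mathrm{poly}(\tau)\,d\sigma$, and (A.3) by $(1+\tau)e^{t-\tau}\mathrm{poly}(\tau)$.

For (L3), take $\tau=0$ in (A.3), which is then $O(e^{2t}\mathrm{poly}|t|)$. The stated value of $T_df(0)$ turns (A.2) into $\int_{-\infty}^te^{(t-\sigma)(\mathcal N-d)}T_ds\,d\sigma$, which obeys the same bound. Any other value adds a homogeneous term that does not tend to zero as $t\to-\infty$.

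## B Appendix for Section 3: Derivation of Equation (3.7)

A *density* is a symbol whose $n$ momenta are independent, multiplied by $e^{iQ\cdot x}$ with $Q=\sum p_i$. Integration over $x$ sets $Q=0$. The argument for (2.9) shows that commutation with a symbol of bounded energy transfer is continuous on densities. This applies to $G$ as well as to $V$: transfers add in a commutator, so by induction in (2.5) the transfer of $G^{(r)}$ is at most $r\Lambda$.

**The energy density.** Let $h_0$ be the free energy density, and write $h_\Lambda={:}h_0+v{:}$. In dimensionless variables, conjugation by $\Omega$ gives
$$
\partial_tv=(\mathcal N-4)v+Av+[G,h_0+v]_\star .\tag{B.1}
$$
We impose $T_4v(0)=g(x)$ and $v(\tau)=\iota b(x)$, where $b(x)$ is a local density of dimension at most four. Since $G$ obeys the bounds (3.3) and (3.4), the inductions of section 3.2 apply. They determine $b(x)$ and show that $v$ converges, with $v=O(\mathrm{poly}(t))$ for $t\ge0$.

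At $\ell=0$, the integral of (B.1) is equation (2.6) for $V$. Also $T_4V=T_4u$, by appendix A.1. The same induction gives uniqueness for this linear boundary value problem, so $\int v=V$ and $\int b(x)=b$.

**The energy current.** The density $i[H_\Lambda,h_\Lambda]$ has the symbol
$$
iD(h_0+v)+i[V,h_0+v]_\star ,
$$
which converges as the cutoff is removed. Its kernels are smooth and vanish at $Q=0$, so it equals $-\nabla\cdot\mathbf j$ for some density $\mathbf j$. The symbol $\mathbf J=\int\mathbf j$ is fixed by the first $Q$-derivatives at zero, and it is the left side of (3.7). At zeroth order $\mathbf J=\mathbf P=\sum_a\mathbf P_a$, where $\mathbf P_a=-\int\Pi_a\nabla\Phi_a$.

At finite cutoff and volume, $i[H_\Lambda,h_\Lambda]$ flows by conjugation with $\Omega$. By continuity its flow equation holds in the limit. This flow is linear and acts at fixed $Q$, so $\mathbf J$ obeys it too. So does $\mathbf P$, by translation invariance. Hence $\mathbf X=\mathbf J-\mathbf P$ satisfies
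$$
\partial_t\mathbf X=(\mathcal N-4)\mathbf X+A\mathbf X+[G,\mathbf X]_\star,\qquad\mathbf X=O(\mathrm{poly}(t))\quad(t\ge0).\tag{B.2}
$$
It is a real vector, odd in the $\Pi$'s and even in the light variables. Its only possible terms of dimension at most four are $T_4\mathbf X(0)=\sum_a\xi_a\mathbf P_a$.

**Fixing the gradient terms.** Shift $\gamma_a^{(r)}$ by $\delta\gamma$. At order $r$ this changes only two-leg kernels, with $\delta u=\frac12\delta\gamma\int(\nabla\Phi_a)^2$.

Near zero momenta and masses, $\delta V=\delta u$ and $\delta G=K'(D)\delta u=0$. The source in (B.1) is therefore unchanged there, and $T_4\delta v=\frac12\delta\gamma(\nabla\Phi_a)^2$. The local part of the current changes as it does for a free field of squared velocity $1+\delta\gamma$, namely by $\delta\gamma\,\mathbf P_a$.

The same argument shows that a shift of $\rho^{(r)}$ leaves this local part unchanged. So there is exactly one choice of $\gamma_L^{(r)},\gamma_H^{(r)}$ with $\xi_L^{(r)}=\xi_H^{(r)}=0$, and it is independent of $\rho^{(r)}$.

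**Vanishing of $\mathbf X$.** With this choice $T_4\mathbf X(0)=0$. If $\mathbf X$ vanishes at the earlier steps of the induction, the source in (B.2) is zero. Then (L2) gives $\mathbf X(t)=O(e^{t-\tau}\mathrm{poly}(\tau))$ for every $\tau\ge t\ge0$. Letting $\tau\to\infty$ gives $\mathbf X=0$ for $t\ge0$, and (B.2) extends this to all $t$. This proves Theorem 3.
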